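\documentclass[a4paper,reqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}

\newcommand\bR{\mathbb R}
\newcommand\bC{\mathbb C}
\newcommand\fr{\mathfrak r}
\newcommand\fp{\mathfrak p}
\newcommand\fe{\mathfrak e}
\newcommand\fv{\mathfrak v}
\newcommand\fz{\mathfrak z}
\newcommand\ssr{\mathsf r}
\newcommand\ssp{\mathsf p}
\newcommand\Id{\mathrm{Id}}
\newcommand\av[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Euler equations for the quantum and classical disordered harmonic chain, without localization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hannani and Huveneers proved that the elongation, momentum and energy of a harmonic chain with random masses, classical or quantum, converge in quadratic mean to the solution of the Euler equations. We give a short proof of this theorem. It uses linear algebra and the law of large numbers, and needs neither Anderson localization nor the earlier results on convergence in mean. Fluctuations are small because the dynamics is an orthogonal transformation. Thermal energy does not move because every nonzero frequency is reflected by some finite pattern of masses, and this pattern occurs near every macroscopic point. The proof applies to any non-constant i.i.d.\ masses bounded away from zero and infinity.
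\end{abstract}

\section{Introduction and results}

Rigorous derivations of the Euler equations from a particle system usually need an ergodic property, which is enforced by adding a noise to the dynamics \cite{OVY}. The harmonic chain with random masses is a purely Hamiltonian exception. Its hydrodynamic limit was established in mean by Bernardin, Huveneers and Olla \cite{BHO}, and by Hannani \cite{H} for the quantum chain. Hannani and Huveneers \cite{HH} then obtained convergence in quadratic mean, for a wide class of quantum initial states.

These three works rest on an exponential bound for eigenfunction correlators, with control of the localization length near the bottom of the spectrum, cf.\ \cite{V,AH}. In \cite{HH} this bound enters twice: through the limit in mean, which is taken from \cite{BHO,H}, and again in the estimate of the fluctuations. Here we prove the whole result from the equations of motion, without any such bound.

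\paragraph{Model.}
The chain has $n$ particles, free ends, and Hamiltonian
\[
H_n=\sum_{x=1}^n e_x,\qquad e_x=\frac{p_x^2}{2m_x}+\frac{r_x^2}{2},
\]
where $p_x$ is the momentum of particle $x$ and $r_x$ is the elongation of the spring on its right. The masses $m_x$ are i.i.d.\ with mean $\bar m$.

\paragraph{Initial states.}
The chain starts from a local equilibrium, described by profiles $\bar r$, $\bar p$ and $\bar b$ of elongation, momentum and thermal energy. For the classical chain this is a local Gibbs state. For the quantum chain it is any state, pure or mixed, with these profiles and with polynomial clustering.

\paragraph{Outline of the results.}
The Euler equations of the chain are
\begin{equation}\label{euler}
\partial_t\fr=\frac1{\bar m}\partial_y\fp,\qquad
\partial_t\fp=\partial_y\fr,\qquad
\partial_t\fe=\frac1{\bar m}\partial_y(\fr\fp).
\end{equation}
Let $(z,\fz)$ be one of the pairs $(r,\fr)$, $(p,\fp)$, $(e,\fe)$, let $f\in C^0([0,1])$, and put
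\[
Z_n(t)=\frac1n\sum_{x=1}^n f\Big(\frac xn\Big)z_x(nt).
\]
Writing $\av{\cdot}$ for the average in the initial state, we show that for every $T>0$
\begin{equation}\label{goal}
\sup_{0\le t\le T}\Big\langle\Big(Z_n(t)-\int_0^1 f(y)\fz(y,t)\,dy\Big)^2\Big\rangle\longrightarrow0
\end{equation}
as $n\to\infty$, for almost every sequence of masses. This is the content of Theorems \ref{thmC} and \ref{thmQ} below, which recover Theorems 2.1 and 3.1 of \cite{HH}.

Some hypotheses of \cite{HH} turn out to be unnecessary. The law of the masses need not have a density, the profiles need only be continuous, and no three-point clustering is required. One hypothesis on the quantum state has to be made precise, see Remark \ref{remA1}. We do not revisit the separate statement \cite[Theorem 3.2]{HH}, which gives an example of an admissible quantum state. Localization also freezes the temperature beyond the hyperbolic time scale \cite{BHO}, and our argument does not address such times.

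\paragraph{Remarks on the proofs.}
There are three ingredients.

First, in the coordinates $(r_x,p_x/\sqrt{m_x})$ the flow is orthogonal. The variance of $Z_n(t)$ is controlled by matrix norms that the flow preserves, so it is $O(1/n)$ at all times. No decay of correlations at time $nt$ is needed.

Second, the macroscopic wave becomes an approximate solution of the microscopic equations once its elongation is sampled in the mass coordinate. This is the usual corrector of one-dimensional homogenization. It is close to the corrected empirical measure of \cite{GJ}, which is mentioned in \cite{BHO} as a possible route.

Third, we must show that $o(n)$ thermal energy crosses a given bond during a time of order $n$. We treat one window of frequencies at a time. Moving the bond by $o(n)$ sites changes the answer by $o(n)$, so for each window we are free to move it to the middle of a long periodic stretch of masses that has a spectral gap there. At such a bond, the modes of the window carry almost no current.

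Trace norm estimates at barriers go back to Simon and Spencer \cite{SS}, who used them to exclude absolutely continuous spectrum; see also \cite{KKS,AQ} for the role of rare periodic stretches. Sparse reflectors are used in \cite{AJS} to exclude ballistic motion of quantum walks. The two matrix facts we need are also classical. The shear in Lemma \ref{lemword} is the one commonly used to check the non-compactness hypothesis of Furstenberg's theorem \cite{F}. The Cayley--Hamilton identity on repeated blocks in Lemma \ref{lembarrier} appears in Gordon's argument \cite{G} and is related to the ``magic formula'' of \cite{DKS}. Our contribution is to combine these ideas into a proof of \eqref{goal}. No result of the cited papers is used.

\paragraph{Plan of the paper.}
Section \ref{secC} treats the classical chain, using only three properties of the initial state. Section \ref{secQ} checks these properties for the quantum chain, where the same proof then applies.

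\section{Classical case}\label{secC}

\subsection{Model and result}

Let $(m_x)_{x\ge1}$ be i.i.d.\ with values in $[m_-,m_+]\subset(0,\infty)$, and assume that their law is not a point mass. With $v_x=p_x/m_x$ and $r_0=r_n=0$, the equations of motion are
\begin{equation}\label{motion}
\dot r_x=v_{x+1}-v_x\quad(1\le x<n),\qquad
m_x\dot v_x=r_x-r_{x-1}\quad(1\le x\le n).
\end{equation}

Let $\bar r,\bar p,\beta\in C^0([0,1])$ with $\bar r(0)=\bar r(1)=0$ and $\beta>0$, and set $\bar b=1/\beta$. In the \emph{local Gibbs state}, the variables $r_1,\dots,r_{n-1},p_1,\dots,p_n$ are independent and Gaussian. The mean and variance of $r_x$ are $\bar r(x/n)$ and $\bar b(x/n)$. Those of $p_x$ are $m_x\bar p(x/n)/\bar m$ and $m_x\bar b(x/n)$.

We solve \eqref{euler} with $\fr(0,t)=\fr(1,t)=0$ and initial data $\bar r$, $\bar p$, $\bar p^2/2\bar m+\bar r^2/2+\bar b$. Extend $\bar r$ to an odd and $\bar p$ to an even $2$-periodic function, and put $c=\bar m^{-1/2}$ and $g=\bar r+c\bar p$. D'Alembert's formula gives
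\begin{equation}\label{dalembert}
\fr(y,t)=\frac{g(ct+y)-g(ct-y)}2,\qquad
\fp(y,t)=\frac{g(ct+y)+g(ct-y)}{2c},
\end{equation}
and
\begin{equation}\label{macroe}
\fe(y,t)=\frac{\fp^2(y,t)}{2\bar m}+\frac{\fr^2(y,t)}2+\bar b(y).
\end{equation}
This is the classical solution whenever there is one, and the weak solution in general.

\begin{theorem}\label{thmC}
Start the chain from the local Gibbs state, and let $f\in C^0([0,1])$ and $T>0$. Then, almost surely with respect to the masses, \eqref{goal} holds for $z=r$, $z=p$ and $z=e$.
\end{theorem}

Below, $|\cdot|$ is the Euclidean norm, and $\|\cdot\|$, $\|\cdot\|_2$, $\|\cdot\|_1$ are the operator, Hilbert--Schmidt and trace norms. Constants $C$ do not depend on $n$ or $t$. Collect the coordinates in the vector
\[
u=\big(r_1,\dots,r_{n-1},\,p_1/\sqrt{m_1},\dots,p_n/\sqrt{m_n}\big),
\]
and let $F$ be the diagonal matrix that multiplies the coordinates of site $x$ by $f(x/n)$. Thus $\sum_x f(x/n)e_x=\frac12u\cdot Fu$. Put
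\[
\bar u=\av u,\qquad \tilde u=u-\bar u,\qquad
\Gamma_{ij}=\tfrac12\av{\tilde u_i\tilde u_j+\tilde u_j\tilde u_i},\qquad
\Var X=\av{(X-\av X)^2}.
\]
We will use only the following properties of the initial state.
\begin{itemize}
\item[(P1)] $\av{r_x}=\bar r(x/n)$ and $\frac1n\sum_x\big(\av{v_x}-\bar p(x/n)/\bar m\big)^2\to0$.
\item[(P2)] $\frac1{2n}\Tr(F\Gamma)\to\int_0^1f\bar b$.
\item[(P3)] $\|\Gamma\|\le C$, and $\Var(\tilde u\cdot B\tilde u)\le C\|B\|_2^2$ for every real symmetric matrix $B$.
\end{itemize}
They hold for the local Gibbs state, since $\Gamma$ is diagonal with entries $\bar b(x/n)$ and Wick's formula gives $\Var(\tilde u\cdot B\tilde u)=2\Tr(B\Gamma B\Gamma)$.

About the masses we use two facts. Fix two points $\mu<\nu$ in the support of their law, call \emph{word} a finite sequence with values in $\{\mu,\nu\}$, and let $S_x=m_1+\dots+m_x$. Almost surely:
\begin{itemize}
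\item[(M1)] $S_n/n\to\bar m$.
\item[(M2)] For every word $(a_1,\dots,a_\ell)$, every $\eta>0$ and every $y\in(0,1)$, there are integers $x_n$ such that $x_n/n\to y$ and $|m_{x_n+i}-a_i|<\eta$ for $1\le i\le\ell$.
\end{itemize}
To see (M2), cut $\mathbb N$ into blocks of length $\ell$. These match the word within $\eta$ independently and with the same positive probability. By the law of large numbers, the position of the $k$-th matching block is asymptotic to a constant times $k$, which gives the claim for all $y$. It suffices to consider countably many words and values of $\eta$.

From now on we fix masses satisfying (M1) and (M2). The rest of the proof is deterministic.

\subsection{Solution to the equation of motion and barriers}

\subsubsection{Solution to the equation of motion}

Write \eqref{motion} as $\dot u=Au$. Since $H_n=\frac12|u|^2$ is conserved, the real matrix $A$ is antisymmetric, and
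\[
u(t)=U_tu,\qquad U_t=e^{tA}\ \text{ is orthogonal}.
\]
For any $\psi\in\bC^{2n-1}$, let $r_x(\psi)$ and $v_x(\psi)$ be the corresponding elongations and velocities. Omitting the argument $\psi$, we have
\begin{equation}\label{norms}
|\psi|^2=\sum_x|r_x|^2+\sum_xm_x|v_x|^2,\qquad
|A\psi|^2=\sum_x|v_{x+1}-v_x|^2+\sum_x\frac{|r_x-r_{x-1}|^2}{m_x}.
\end{equation}
In particular $\|A\|\le\omega_+:=2/\sqrt{m_-}$.

Choose an orthonormal basis of eigenvectors, $A\psi^k=i\omega_k\psi^k$ with $\omega_k\in\bR$. For $I\subset\bR$, let $P_I$ be the orthogonal projection on the span of the $\psi^k$ with $\omega_k\in I$. For $1\le x<n$, define real vectors $\xi_x,\zeta_x$ by $\xi_x\cdot\psi=r_x(\psi)$ and $\zeta_x\cdot\psi=v_{x+1}(\psi)$. The weight of the frequencies $I$ at the bond $(x,x+1)$ is
\begin{equation}\label{sigma}
\sigma_x(I):=|P_I\xi_x|^2+|P_I\zeta_x|^2
=\sum_{k:\,\omega_k\in I}\big(|r_x(\psi^k)|^2+|v_{x+1}(\psi^k)|^2\big).
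\end{equation}
It satisfies $\sigma_x(I)\le|\xi_x|^2+|\zeta_x|^2\le\kappa:=1+1/m_-$.

\subsubsection{Barriers}

If $A\psi=i\omega\psi$, then by \eqref{motion} the vectors $w_x=(r_x(\psi),\,iv_{x+1}(\psi))^\top\in\bC^2$ obey
\begin{equation}\label{transfer}
w_x=K_{m_x}w_{x-1}\quad(1\le x<n),\qquad
K_m=K_m(\omega)=\begin{pmatrix}1&0\\-\omega&1\end{pmatrix}\begin{pmatrix}1&m\omega\\0&1\end{pmatrix}.
\end{equation}
Note that $\det K_m=1$ and $\Tr K_m=2-m\omega^2$.

\begin{lemma}\label{lemword}
For every $\omega\ne0$ there is a word $(a_1,\dots,a_\ell)$ such that $|\Tr(K_{a_\ell}\cdots K_{a_1})|>2$.
\end{lemma}

\begin{proof}
If $\nu\omega^2>4$, take the word $(\nu)$. Otherwise $0<\mu\omega^2<4$, so $K_\mu$ is conjugate to a rotation and $K_\mu^{-1}$ is a limit of positive powers of $K_\mu$. The closure of the semigroup generated by $K_\mu$ and $K_\nu$ then contains, for every $j\ge1$,
\[
K_\mu(K_\mu^{-1}K_\nu)^j=K_\mu\begin{pmatrix}1&j(\nu-\mu)\omega\\0&1\end{pmatrix}=K_{\mu+j(\nu-\mu)}.
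\]
For large $j$ this matrix has trace less than $-2$. By continuity, so does some element of the semigroup.
\end{proof}

\begin{lemma}\label{lembarrier}
Every $\omega_*\neq0$ lies in an open interval $I$ with the following property. For all $\varepsilon>0$ and $y\in(0,1)$, there are sites $x_n$ with $x_n/n\to y$ and $\sigma_{x_n}(I)\le\varepsilon$ for large $n$.
\end{lemma}

\begin{proof}
Take the word given by Lemma \ref{lemword} for $\omega_*$, and let $K=K_{a_\ell}\cdots K_{a_1}$. By continuity, there are a bounded open interval $I\ni\omega_*$ and $\lambda>1$ such that $|\Tr K(\omega)|\ge\lambda+\lambda^{-1}$ on $I$. Since $\det K=1$, for $\omega\in I$ and $j\ge1$ we have
\[
K^j+K^{-j}=(\Tr K^j)\,\Id,\qquad|\Tr K^j|\ge\lambda^j.
\]
Choose $j$ with $16\kappa\lambda^{-2j}\le\varepsilon$, and let $L=j\ell$. For $L<x<n-L$, the recursion \eqref{transfer} gives
\[
w_{x+L}+w_{x-L}=N_xw_x,\qquad
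N_x=K_{m_{x+L}}\cdots K_{m_{x+1}}+(K_{m_x}\cdots K_{m_{x-L+1}})^{-1}.
\]
If $(m_{x-L+1},\dots,m_{x+L})$ consists of $2j$ copies of the word, then $N_x=(\Tr K^j)\Id$. By uniform continuity, there is $\eta>0$ such that $\|N_x-(\Tr K^j)\Id\|\le\lambda^j/2$ on $I$ whenever these $2L$ masses are within $\eta$ of that pattern. At such a site $x$, every eigenvector with frequency in $I$ satisfies
\[
|w_x|\le2\lambda^{-j}\big(|w_{x+L}|+|w_{x-L}|\big).
\]
Squaring and summing over these eigenvectors, we get
\[
\sigma_x(I)\le8\lambda^{-2j}\big(\sigma_{x+L}(I)+\sigma_{x-L}(I)\big)\le16\kappa\lambda^{-2j}\le\varepsilon.
\]
By (M2), there are such sites $x_n$ with $x_n/n\to y$.
\end{proof}

\subsection{Evolution of $r$ and $p$}\label{secrp}

Let $y_x=S_x/S_n$ be the mass coordinate, so that $y_0=0$ and $y_n=1$. By (M1),
\begin{equation}\label{lln}
\max_{0\le x\le n}\Big|y_x-\frac xn\Big|\to0,\qquad
\frac1n\sum_{x=1}^nm_xh\Big(\frac xn\Big)\to\bar m\int_0^1h .
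\end{equation}
The second limit holds for step functions, hence uniformly for $h$ in a compact subset of $C^0([0,1])$.

Put $\fv=\fp/\bar m$, and let $\hat u(t)\in\bR^{2n-1}$ be the vector with elongations $\fr(x/n,t)$ and velocities $\fv(x/n,t)$.

\begin{lemma}\label{lemmean}
We have $\sup_{0\le t\le T}|U_{nt}\bar u-\hat u(t)|=o(\sqrt n)$.
\end{lemma}

\begin{proof}
Given any continuous $2$-periodic function $g$, define $\fr$ and $\fv$ through \eqref{dalembert}, and let $u^g(t)$ be the vector with
\[
r_x=\fr(y_x,t),\qquad v_x=\fv(x/n,t).
\]
The first formula agrees with $r_0=r_n=0$. We claim that
\begin{equation}\label{approx}
\sup_{0\le t\le T}|u^g(t)-U_{nt}u^g(0)|=o(\sqrt n).
\end{equation}
Since $u^g$ is linear in $g$ and $|u^g(t)|\le C\sqrt n\,\|g\|_\infty$, we may assume by density that $g$ is $C^1$. Then $\partial_t\fr=\partial_y\fv$ and $\bar m\,\partial_t\fv=\partial_y\fr$. Consider the residual $R(t)=\partial_tu^g-nAu^g$. As $y_x-y_{x-1}=m_x/S_n$, the mean value theorem gives
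\[
r_x(R)=\partial_y\fv(y_x,t)-\partial_y\fv(y',t),\qquad
v_x(R)=\frac1{\bar m}\partial_y\fr\Big(\frac xn,t\Big)-\frac n{S_n}\partial_y\fr(y'',t),
\]
for some $y'\in[\frac xn,\frac{x+1}n]$ and $y''\in[y_{x-1},y_x]$. By (M1) and \eqref{lln}, both expressions tend to $0$ uniformly in $x$ and $t$. Hence $\sup_t|R(t)|=o(\sqrt n)$, and \eqref{approx} follows from
\[
u^g(t)-U_{nt}u^g(0)=\int_0^tU_{n(t-s)}R(s)\,ds.
\]
Now take $g=\bar r+c\bar p$. By \eqref{lln} and uniform continuity, $\sup_t|u^g(t)-\hat u(t)|=o(\sqrt n)$. By (P1), $|\hat u(0)-\bar u|=o(\sqrt n)$. Since $U_{nt}$ is an isometry, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC} for $r$ and $p$]
The average in \eqref{goal} equals
\[
\Var Z_n(t)+\Big(\av{Z_n(t)}-\int_0^1 f(y)\fz(y,t)\,dy\Big)^2 .
\]
For $z=r$ or $z=p$ we have $Z_n(t)=\frac1n\theta\cdot U_{nt}u$, where $\theta$ is a fixed real vector with $|\theta|\le C\sqrt n$. By (P3),
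\[
\Var Z_n(t)=\frac1{n^2}(U_{nt}^\top\theta)\cdot\Gamma\,U_{nt}^\top\theta\le\frac Cn .
\]
By Lemma \ref{lemmean}, $\av{Z_n(t)}=\frac1n\theta\cdot\hat u(t)+o(1)$. The quantity $\frac1n\theta\cdot\hat u(t)$ is
\[
\frac1n\sum_xf\Big(\frac xn\Big)\fr\Big(\frac xn,t\Big)\qquad\text{or}\qquad
\frac1n\sum_xf\Big(\frac xn\Big)m_x\fv\Big(\frac xn,t\Big).
\]
The first is a Riemann sum for $\int f\fr$, and the second tends to $\int f\fp$ by \eqref{lln}. All these limits are uniform in $t\in[0,T]$.
\end{proof}

\subsection{Evolution of $e$}\label{sece}

The next proposition expresses that thermal energy is frozen. It does not involve the initial state.

\begin{prop}\label{propfrozen}
We have $\sup_{0\le t\le T}\|U_{nt}^\top FU_{nt}-F\|_1=o(n)$.
\end{prop}

\begin{proof}
The left-hand side is at most $4n\|f\|_\infty$ for any bounded $f$. By linearity and uniform approximation, it is therefore enough to take $f=\mathbf 1_{[0,y]}$ with $0<y\le1$. For $y=1$ we have $F=\Id$, so let $y<1$. Then $F=\chi_{[ny]}$, where $\chi_x$ is the projection on the coordinates of the sites $1,\dots,x$. Put
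\[
D_x(s)=U_s^\top\chi_xU_s-\chi_x .
\]
By \eqref{motion}, $\frac d{ds}(e_1+\dots+e_x)=r_xv_{x+1}$ along every solution. In matrix form,
\[
D_x(s)=\int_0^sU_\tau^\top J_xU_\tau\,d\tau,\qquad J_x=\xi_x\zeta_x^\top+\zeta_x\xi_x^\top .
\]
Since $U_\tau$ is unitary and commutes with $P_I$, we obtain for $s\ge0$
\[
\|D_x(s)P_I\|_1\le s\|J_xP_I\|_1\le s\big(|\xi_x||P_I\zeta_x|+|\zeta_x||P_I\xi_x|\big)\le s\sqrt{\kappa\,\sigma_x(I)} .
\]
Moreover, $\chi_x-\chi_{x'}$ has norm at most $1$ and rank at most $2|x-x'|$, so $\|D_x(s)-D_{x'}(s)\|_1\le4|x-x'|$. Hence, for every $I\subset\bR$ and all $1\le x,x'<n$,
\begin{equation}\label{key}
\sup_{0\le s\le nT}\frac1n\|D_x(s)P_I\|_1\le\frac{4|x-x'|}n+T\sqrt{\kappa\,\sigma_{x'}(I)} .
\end{equation}
Fix $\delta>0$ and let $I_0=(-\delta,\delta)$.

\paragraph{Step 1: Low modes.}
Comparing a term of a sequence $(h_x)_{1\le x\le n}$ with the one of smallest modulus gives
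\[
\max_x|h_x|^2\le\frac1n\sum_x|h_x|^2+2\Big(\sum_x|h_x|^2\Big)^{1/2}\Big(\sum_x|h_{x+1}-h_x|^2\Big)^{1/2}.
\]
If $\psi$ is a unit vector in the range of $P_{I_0}$, then $|A\psi|\le\delta$. Applying the inequality to $r(\psi)$ and $v(\psi)$ and using \eqref{norms}, we find that $|\xi_x\cdot\psi|^2$ and $|\zeta_x\cdot\psi|^2$ are at most $C(\delta+1/n)$, with $C$ depending only on $m_\pm$. Taking the supremum over $\psi$ gives $\sigma_x(I_0)\le C(\delta+1/n)$ for all $x$. By \eqref{key} with $x=x'=[ny]$,
\begin{equation}\label{low}
\limsup_{n\to\infty}\ \sup_{0\le s\le nT}\frac1n\|D_{[ny]}(s)P_{I_0}\|_1\le CT\sqrt\delta .
\end{equation}

\paragraph{Step 2: High modes.}
The compact set $\{\delta\le|\omega|\le\omega_+\}$ is covered by finitely many of the intervals of Lemma \ref{lembarrier}. Partition it into sets $I_1,\dots,I_q$, each contained in one of these intervals. Given $1\le j\le q$ and $\varepsilon>0$, apply \eqref{key} with $I=I_j$, $x=[ny]$, and $x'=x_n$ from Lemma \ref{lembarrier}. The right-hand side is at most $o(1)+T\sqrt{\kappa\varepsilon}$. Since $\varepsilon$ is arbitrary,
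\begin{equation}\label{high}
\lim_{n\to\infty}\ \sup_{0\le s\le nT}\frac1n\|D_{[ny]}(s)P_{I_j}\|_1=0 .
\end{equation}

\paragraph{Step 3: Summing up.}
We have $P_{I_0}+\dots+P_{I_q}=\Id$, and $q$ does not depend on $n$. Add \eqref{low} and \eqref{high}, and let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC} for $e$]
Let $B=U_{nt}^\top FU_{nt}$. It is real symmetric, with $\|B\|\le\|f\|_\infty$ and $\|B\|_2^2\le2n\|f\|_\infty^2$. We have
\begin{equation}\label{expand}
Z_n(t)=\frac1{2n}u\cdot Bu=\frac1{2n}\bar u\cdot B\bar u+\frac1n(B\bar u)\cdot\tilde u+\frac1{2n}\tilde u\cdot B\tilde u .
\end{equation}
By (P1), $|\bar u|^2\le Cn$. Using $\Var(X+Y)\le2\Var X+2\Var Y$ and (P3), we get
\[
\Var Z_n(t)\le\frac C{n^2}\big(|B\bar u|^2+\|B\|_2^2\big)\le\frac Cn .
\]
The average of \eqref{expand} is
\[
\av{Z_n(t)}=\frac1{2n}(U_{nt}\bar u)\cdot F\,U_{nt}\bar u+\frac1{2n}\Tr(F\Gamma)+\frac1{2n}\Tr\big((B-F)\Gamma\big).
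\]
By Lemma \ref{lemmean}, the first term is $\frac1{2n}\hat u(t)\cdot F\hat u(t)+o(1)$, which tends to $\int f\,(\fr^2/2+\fp^2/2\bar m)$ by \eqref{lln}. The second term tends to $\int f\bar b$ by (P2). The third is bounded in absolute value by $\|\Gamma\|\,\|B-F\|_1/2n$, which tends to $0$ by (P3) and Proposition \ref{propfrozen}. All limits are uniform in $t\in[0,T]$, and by \eqref{macroe} they add up to $\int f\fe$.
\end{proof}

\section{Quantum case}\label{secQ}

\subsection{Model and result}

The masses are as in Section \ref{secC}. On $L^2(\bR^{n-1})$, let $\ssr_x$ be the multiplication by the $x$-th coordinate and let $\ssp_x=-i(\partial_{x-1}-\partial_x)$, with $\ssr_0=\ssr_n=0$ and $\partial_0=\partial_n=0$. The Hamiltonian $H_n$ and the energies $e_x$ are given by the same formulas as before. Since $[\ssr_x,\ssp_{x'}]=i(\delta_{x+1,x'}-\delta_{x,x'})$ for $1\le x<n$, the Heisenberg equations are again \eqref{motion}.

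Let $\bar r,\bar p,\bar b\in C^0([0,1])$ with $\bar r(0)=\bar r(1)=0$. The initial state is a density matrix $\varrho_n$, which may depend on the masses, and $\av X=\Tr(X\varrho_n)$. As in \cite{HH}, its moments up to order four are understood to exist. Thus $\av\cdot$ is a linear functional on the polynomials of degree at most four in the $\ssr_x,\ssp_x$, and $\av{X^2}\ge0$ for every symmetric polynomial operator $X$ of degree at most two. Put $\tilde\ssr_x=\ssr_x-\av{\ssr_x}$ and $\tilde\ssp_x=\ssp_x-\av{\ssp_x}$.

\paragraph{Assumptions on $\varrho_n$.}
\begin{enumerate}
\item Mechanical profiles: $\av{\ssr_x}=\bar r(x/n)$ and $\av{\ssp_x}/m_x=\bar p(x/n)/\bar m+\epsilon_n^x$, where $\frac1n\sum_x(\epsilon_n^x)^2\to0$ almost surely.
\item Thermal profile: for each $f\in C^0([0,1])$, almost surely,
\[
\frac1n\sum_{x=1}^nf\Big(\frac xn\Big)\Big\langle\frac{\tilde\ssp_x^2}{2m_x}+\frac{\tilde\ssr_x^2}2\Big\rangle\to\int_0^1f\bar b .
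\]
\item Clustering: there is a constant $C$ such that, for all $n$, all sites $x_1,\dots,x_4$ and all choices of $O_i\in\{\tilde\ssr_{x_i},\tilde\ssp_{x_i}\}$,
\begin{gather*}
|\av{O_1O_2}|\le Cd_{12}^{-2},\\
|\av{O_1O_2O_3O_4}-\av{O_1O_2}\av{O_3O_4}|\le C\big(d_{13}^{-2}d_{24}^{-2}+d_{14}^{-2}d_{23}^{-2}\big),
\end{gather*}
where $d_{ij}=\max(1,|x_i-x_j|)$.
\end{enumerate}

\begin{theorem}\label{thmQ}
Under Assumptions 1--3, let $\fr,\fp,\fe$ be given by \eqref{dalembert} and \eqref{macroe}, and let $f\in C^0([0,1])$ and $T>0$. Then, almost surely with respect to the masses, \eqref{goal} holds for the elongation, momentum and energy operators.
\end{theorem}

\begin{rem}\label{remA1}
\upshape
In \cite{HH}, the condition on the errors is written as $\epsilon_n^{[ny]}\to0$ for each $y$, and the proof uses in addition that the averages $\av{\ssp_x}$ are uniformly bounded. Together these imply Assumption 1, by Fubini's theorem and dominated convergence. Pointwise convergence alone would not suffice. Shifting $\ssp_1$ by $n$ and $\ssp_2$ by $-n$ preserves it, as well as Assumptions 2 and 3, but makes $\av{H_n}/n$ diverge.

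In fact, given the other assumptions, our condition on $\epsilon_n^x$ is necessary for the conclusion. Take \eqref{goal} at $t=0$, first for the momentum with $f=\bar p$, then for the energy with $f=1$. With Assumption 2, this gives
\[
\frac1n\sum_x\bar p\Big(\frac xn\Big)\av{\ssp_x}\to\int_0^1\bar p^2,\qquad
\frac1n\sum_x\frac{\av{\ssp_x}^2}{m_x}\to\frac1{\bar m}\int_0^1\bar p^2 .
\]
Expanding the square and using \eqref{lln}, we find $\frac1n\sum_xm_x(\epsilon_n^x)^2\to0$. So nothing is lost by stating Assumption 1 in this form.
\end{rem}

\subsection{Evolution of $r$, $p$ and $e$}

\begin{proof}[Proof of Theorem \ref{thmQ}]
Define $u$, $\bar u$, $\tilde u$ and $\Gamma$ as in Section \ref{secC}. The entries of $u$ are now operators, while $\bar u$ and $\Gamma$ are still real. Assumptions 1 and 2 are exactly (P1) and (P2).

To check (P3), let $x(i)$ be the site of the coordinate $u_i$, and let
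\[
W_{ij}=\max(1,|x(i)-x(j)|)^{-2}.
\]
This matrix is symmetric and its row sums are at most $2(1+\pi^2/3)<9$, so $\|W\|\le9$. By Assumption 3, $|\Gamma_{ij}|\le CW_{ij}$, whence $\|\Gamma\|\le C$. If $B$ is real symmetric and $B^+$ is the matrix with entries $|B_{ij}|$, then
\begin{align*}
\Var(\tilde u\cdot B\tilde u)
&=\sum_{i,j,k,l}B_{ij}B_{kl}\big(\av{\tilde u_i\tilde u_j\tilde u_k\tilde u_l}-\av{\tilde u_i\tilde u_j}\av{\tilde u_k\tilde u_l}\big)\\
&\le C\sum_{i,j,k,l}B^+_{ij}B^+_{kl}\big(W_{ik}W_{jl}+W_{il}W_{jk}\big)\\
&=2C\Tr(B^+WB^+W)\le2C\|W\|^2\|B\|_2^2 .
\end{align*}
This proves (P3).

The proofs in Sections \ref{secrp} and \ref{sece} now apply unchanged. Indeed, $u(t)=U_tu$ with the same numerical matrix $U_t$, and Lemma \ref{lemmean} and Proposition \ref{propfrozen} concern only numerical vectors and matrices. The expansion \eqref{expand} does not reorder any operators. The identities $\Var(\theta\cdot u)=\theta\cdot\Gamma\theta$ and $\av{\tilde u\cdot B\tilde u}=\Tr(B\Gamma)$ hold for real $\theta$ and real symmetric $B$. Finally, $\Var(X+Y)\le2\Var X+2\Var Y$ follows from $(X+Y)^2+(X-Y)^2=2X^2+2Y^2$, which does not require $X$ and $Y$ to commute.
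\end{proof}

\end{document}
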